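\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,mathtools,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}

\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ta}{\mathsf{tree}\text{-}\alpha}
\newcommand{\tmu}{\mathsf{tree}\text{-}\mu}
\newcommand{\Kh}{\widehat{K}_4}

\title{A short proof of the dichotomies for induced matching treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has small induced matching treewidth if it has a tree decomposition in which no bag meets many edges of one induced matching.
Mitsou, Rzążewski, and Stamoulis determined, for six containment relations, which single excluded graphs bound this parameter.
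The core of their work consists of two bounds: one for graphs with no $k$-tipi as an induced minor, and one for graphs of minimum degree at least 2 with no $k$-windmill as an induced minor.

We derive both from one short exchange argument.
It gives the bound $9k-3$ in both cases, in place of $11k+5$ and $36k^3+2k$, and this is optimal up to a constant factor.
We also replace the case analyses on the unbounded side by a description of the planar induced minors of one family of graphs.
This yields short proofs of all their dichotomies and of their partial classification for 2-connected graphs.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A tree decomposition can be useful even when its bags are large, provided that they interact with the graph in a simple way.
The \emph{tree-independence number} $\ta(G)$~\cite{Yolov,DMS2} measures a bag by its largest independent set.
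The \emph{induced matching treewidth} $\tmu(G)$, due to Yolov~\cite{Yolov}, measures it by the largest induced matching all of whose edges meet the bag.
The second parameter is at most the first, and bounding it still makes \textsc{Max Weight Independent Set} and many related problems solvable in polynomial time~\cite{Yolov,BFK}.

Dallard, Milanič, and Štorgel~\cite{DMS3} found all graphs $H$ whose exclusion as an (induced) subgraph, (induced) topological minor, or (induced) minor bounds $\ta$.
Recently, Mitsou, Rzążewski, and Stamoulis~\cite{MRS} did the same for $\tmu$.

\subsection*{Our results.}
We give a simpler proof of the classification from~\cite{MRS}, which we now recall.
All named graphs are defined in Section~\ref{sec:prelim}.

\paragraph{Dichotomy theorems.}
We collect five of the six relations in one statement.\footnote{Item (5) is stated as in Table~1 of~\cite{MRS} and as it is proved there. The printed statement of their Theorem~1.2 has a missing ``induced'' and an extra ``not.''}

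\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{MRS}}]\label{thm:five}
Excluding a graph $H$ bounds induced matching treewidth exactly in the following cases.
\begin{enumerate}[(1)]
\item As a subgraph: each component of $H$ is a path or a subdivided claw.
\item As a topological minor: $H$ is planar and subcubic.
\item As a minor: $H$ is planar.
\item As an induced subgraph: $H$ is $P_3$ or a matching.
\item As an induced topological minor: $H$ is an induced topological minor of $C_4$, $K_4^-$, the $1$-tipi, or a matching.
\end{enumerate}
In all other cases the parameter is unbounded already on 2-connected graphs excluding $H$.
\end{theorem}

The main case is that of induced minors.
Call a graph \emph{basic} if it is an induced minor of $W_4$, of $K_5^-$, or of $K_{2,q}$ for some $q$.

\begin{theorem}[{\cite[Theorem 1.3]{MRS}}]\label{thm:indminor}
Induced matching treewidth is bounded on $H$-induced-minor-free graphs if and only if $H$ is basic or an induced minor of a tipi or of a matching.
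\end{theorem}

\paragraph{Restricting the degree or the connectivity.}
For induced minors, the list grows when vertices of small degree or cutvertices are forbidden.

\begin{theorem}[{\cite[Theorem 1.4]{MRS}}]\label{thm:mindeg}
Induced matching treewidth is bounded on $H$-induced-minor-free graphs of minimum degree at least 2 if and only if $H$ is basic or an induced minor of a windmill.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{MRS}}]\label{thm:twoconn}
Induced matching treewidth is bounded on 2-connected $H$-induced-minor-free graphs if $H$ is basic or an induced minor of a windmill or of $\Kh$.
It is unbounded for every other $H$, except possibly for $H=\Kh^{(q)}$ with $q\ge 2$.
\end{theorem}

\paragraph{One argument for tipis and windmills.}
The hardest steps in~\cite{MRS} are the bounds for tipis and windmills, which have separate proofs.
The first follows a shortest cycle through the layers of a breadth-first search and gives $11k+5$.
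The second gives $36k^3+2k$ and has five subcases: two for the shape of an extremal Steiner tree, and three for the components lying beyond a layer.
We prove the following strengthening of both.

\begin{theorem}\label{thm:linear}
Let $k\ge1$. Suppose that $G$ excludes the $k$-tipi as an induced minor, or that $G$ has minimum degree at least 2 and excludes the $k$-windmill as an induced minor. Then $\tmu(G)\le 9k-3$.
\end{theorem}

The idea is to take an induced matching of $3k$ edges, each attached by one endpoint to a connected set $Z$, and to make $Z$ as large as possible \emph{while allowing the matching to move}.
The other endpoint of each edge, unless it is a leaf, can then be attached to $Z$ by giving up just one other edge.
A 3-coloring selects $k$ edges for which this can be done simultaneously.

\paragraph{The unbounded cases.}
In~\cite{MRS}, these are handled by an eleven-item list of obstructions and a case analysis on $H$ for each theorem.
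We note instead that any candidate $H$ is a planar induced minor of the join of two matchings.
Such a graph either has at most five vertices or is a matching joined to at most two further vertices (Lemma~\ref{lem:shape}).
Each classification then takes a few lines.

\paragraph{Relation to earlier work.}
The decomposition into pairs of consecutive layers is the one used in~\cite{MRS}.
The graphs of Section~\ref{sec:unbounded}, up to small changes, and the treatment of $\Kh$ in Lemma~\ref{lem:khat} also come from there.
Breadth-first search was applied earlier to windmill-induced-minor-free graphs by Bonnet, Duron, Geniet, Thomassé, and Wesolek~\cite{BDGTW}.
They also choose an induced matching whose removal leaves a component that is as large as possible, and this is the closest precedent we know for our extremal choice.
Reading off $H$ from the planar induced minors of a dense graph follows Dallard, Milanič, and Štorgel~\cite{DMS1}, who did this for bicliques.

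Beyond textbook facts we use three published results, Theorems~\ref{thm:grid}, \ref{thm:dms}, and~\ref{thm:bkrt}.
They play the same role in~\cite{MRS}, and none of them is needed for Theorem~\ref{thm:linear}.
No result of~\cite{MRS} is assumed.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:unbounded} treats the lower-bound constructions.
Section~\ref{sec:combs}, which does not depend on Section~\ref{sec:unbounded}, proves Theorem~\ref{thm:linear}.
Theorems~\ref{thm:five} and~\ref{thm:indminor} are proved in Section~\ref{sec:dichos}, and Theorems~\ref{thm:mindeg} and~\ref{thm:twoconn} in Section~\ref{sec:restricted}.

\section{Definitions and basic tools}\label{sec:prelim}

\paragraph{Graphs and containment relations.}
Graphs are finite and simple.
A vertex set is \emph{connected} if it is nonempty and induces a connected graph.
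A \emph{leaf} is a vertex of degree 1.
We view edges as two-element sets and write $V(M)$ for the union of a set $M$ of edges.
A set $M$ of disjoint edges is an \emph{induced matching} if $V(M)$ spans no other edge.
It \emph{touches} a vertex set if each of its edges meets that set.

A graph $H$ is an \emph{induced minor} of $G$ if there are disjoint connected \emph{branch sets} $\varphi(v)\subseteq V(G)$, for $v\in V(H)$, such that two of them are joined by an edge exactly when the corresponding vertices are adjacent in $H$.
A \emph{minor} is a subgraph of an induced minor.
We call $H$ an \emph{(induced) topological minor} of $G$ if some subdivision of $H$ is an (induced) subgraph of $G$.
All six relations are transitive, so a bound for graphs excluding $H$ also holds for graphs excluding any graph contained in $H$.

\paragraph{Some special graphs.}
We write $F+R$ for the disjoint union, $kF$ for $k$ disjoint copies of $F$, and $F\vee R$ for the \emph{join}, obtained from $F+R$ by adding all edges between $F$ and $R$.
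A term of a join may have no vertices.
A graph of maximum degree at most 1 is also called a \emph{matching}.
The \emph{claw} is $K_{1,3}$, the graph $K_t^-$ is $K_t$ minus an edge, and $W_4=C_4\vee K_1$ is $K_5$ minus two disjoint edges.
The \emph{$k$-tipi} is $(K_2+kK_1)\vee K_1$ and the \emph{$k$-windmill} is $kK_2\vee K_1$.
Finally,
\[
\Kh^{(q)}=(K_2+qK_1)\vee K_2,\qquad \Kh=\Kh^{(1)},\qquad K_4'=(K_2+K_1)\vee 2K_1 .
\]
Thus $K_4'$ is $K_4$ with one edge subdivided once.

\paragraph{Width parameters.}
A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag and the bags containing any given vertex form a nonempty subtree.
The parameter $\tmu(G)$ is the least $m$ such that, in some tree decomposition, every induced matching touching a bag has at most $m$ edges.
Bounding instead the independent subsets of bags defines $\ta(G)$, and bounding the sizes of bags defines $\tw(G)+1$.
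Picking from each matching edge an endpoint in the bag shows that
\[
\tmu(G)\le\ta(G)\le\tw(G)+1 .
\]
Each of these parameters is the maximum of its values on the components of $G$.

\begin{theorem}[Robertson and Seymour~\cite{RS}]\label{thm:grid}
For each planar graph $H$, the graphs with no $H$ minor have bounded treewidth.
\end{theorem}

\begin{theorem}[Dallard, Milanič, and Štorgel~\cite{DMS3}]\label{thm:dms}
Excluding a fixed basic graph as an induced minor bounds $\ta$. So does excluding $C_4$, or excluding $K_4^-$, as an induced topological minor.
\end{theorem}

\begin{observation}\label{obs:matching}
If $G$ excludes an $h$-vertex matching under any of the six relations, then $\tmu(G)<h$.
\end{observation}
\begin{proof}
There is no induced matching with $h$ edges in $G$, so a single bag suffices.
\end{proof}

\section{Families of unbounded induced matching treewidth}\label{sec:unbounded}

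Let $n\ge2$. The \emph{$n$-wall} is the hexagonal grid with $n$ rows of $n$ hexagons. Its treewidth tends to infinity with $n$. We use six graphs.
\begin{itemize}
\item $S_n$ is the $n$-wall with each edge subdivided $n$ times.
\item $T_n$ arises from $S_n$ by replacing each vertex of degree 3 with a triangle, each corner of which inherits one of the three edges.
\item $M_n=nK_2\vee nK_2$. We call the two sides of the join $X$ and $Y$.
\item $B^1_n$, $B^2_n$, and $B^3_n$ arise from $K_{n,n}$ with sides $X=\{x_1,\dots,x_n\}$ and $Y=\{y_1,\dots,y_n\}$.
In $B_n^1$, each vertex gets its own new neighbor.
In $B_n^2$, each vertex gets its own two new neighbors, adjacent to each other.
In $B_n^3$, each pair $x_i,y_i$ gets its own new common neighbor.
\end{itemize}
The graphs $S_n$ and $T_n$ are planar and subcubic, and $T_n$ has no induced claw.
The graphs $S_n$, $T_n$, $M_n$, and $B_n^3$ are 2-connected, and $B_n^2$ has minimum degree 2.

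\begin{lemma}\label{lem:unbounded}
In each of the six families, $\tmu$ tends to infinity with $n$.
\end{lemma}
\begin{proof}
Consider a bag of size $s$ in a tree decomposition of $S_n$ or $T_n$.
Repeatedly choose an edge at an unmarked vertex of the bag, and mark the at most $2+4+8=14$ vertices within distance 2 of this edge.
This gives an induced matching of at least $s/14$ edges touching the bag.
As both graphs have the $n$-wall as a minor, the statement follows for them.

In the other four graphs, $X$ is complete to $Y$, and each of $X,Y$ is touched by an induced matching of $n$ edges.
It remains to recall that some bag contains $X$ or $Y$~\cite{BM}.
Indeed, if the subtrees of the vertices of $X$ pairwise intersect, then they share a node by the Helly property.
If two of them are disjoint, then the path between them lies in the subtree of every vertex of $Y$.
\end{proof}

Thus, if excluding $H$ bounds $\tmu$ within some class, then for all large $n$, each of the six graphs that belongs to the class contains $H$.
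We use this below without further reference.

\paragraph{Induced minors of these graphs.}
The next lemma does most of the work in the classification.

\begin{lemma}\label{lem:shape}
Let $H$ be a planar induced minor of $M_n$. Then
\begin{enumerate}[(a)]
\item $H$ is an induced subgraph of $W_4$ or $K_5^-$, or
\item $H=F\vee R$, where $F$ is a matching on at least three vertices and $R$ has at most two vertices.
\end{enumerate}
If $H$ is not basic, then (b) holds and $F$ contains an induced $K_2+K_1$.
\end{lemma}
\begin{proof}
The branch sets inside $X$ form a matching $F_1$, those inside $Y$ form a matching $F_2$, and a branch set meeting both sides is adjacent to all others.
So $H=F_1\vee F_2\vee K_t$ for some $t\ge0$.
If some $F_i$ has at least three vertices, then at most two vertices lie outside it, since $H$ has no $K_{3,3}$ subgraph. This gives (b).
Otherwise $H$ is a complete graph minus at most two disjoint edges.
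Any six of its vertices would span at least 13 edges, so by planarity $H$ has at most five vertices and is not $K_5$. This gives (a).

If $F$ has no edge in (b), then $H$ is basic, since $qK_1\vee K_2$ arises from $K_{2,q+1}$ by contracting an edge. If $F$ has an edge, then it contains an induced $K_2+K_1$.
\end{proof}

\begin{lemma}\label{lem:biclique}
With respect to induced minors,
\begin{enumerate}[(1)]
\item $B_n^1$ excludes the $2$-windmill,
\item $B_n^2$ excludes $K_4'$ and $\Kh$,
\item $B_n^3$ excludes $K_4'$ and $2K_2\vee K_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that one of the listed graphs $H$ has branch sets $\varphi(\cdot)$ in the corresponding $B_n^i$.
There is an edge $bc$ in $H$ and a third vertex $a$ adjacent to neither $b$ nor $c$.
Assume that every branch set meets $X\cup Y$, and by symmetry that $\varphi(a)$ meets $X$.
Then the connected set $\varphi(b)\cup\varphi(c)$ avoids $Y$, and so contains two vertices of $X$.
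But no component of $B_n^i-Y$ does.
Hence some branch set $\varphi(v)$ avoids $X\cup Y$.

For $i=1$, this forces $v$ to have degree at most 1.
For $i=3$, it forces the neighborhood of $v$ to be a clique of size at most 2.
The respective graphs $H$ have no such vertex.
For $i=2$, the set $\varphi(v)$ lies in the pair of new neighbors of some $x\in X\cup Y$.
The one or two branch sets inside this pair are adjacent to at most one other branch set, namely the one containing $x$.
This is impossible, as $H$ is 2-connected and has five vertices.
\end{proof}

\section{Tipi- and windmill-induced-minor-free graphs}\label{sec:combs}

A \emph{comb} in $G$ is a pair $(Z,M)$, where $Z$ is a connected set and $M$ is an induced matching in $G-Z$ in which every edge has an endpoint with a neighbor in $Z$.
Its \emph{size} is $|M|$.
Removing edges from $M$ leaves a comb.

\begin{lemma}\label{lem:bfs}
Let $b\ge1$. If $G$ is connected and all its combs have size at most $b$, then $\tmu(G)\le3b$.
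\end{lemma}
\begin{proof}
Let $L_i$ be the set of vertices at distance $i$ from a fixed vertex.
The bags $L_i\cup L_{i+1}$, arranged along a path, form a tree decomposition.
Let $M$ be an induced matching touching $L_i\cup L_{i+1}$.
Define the \emph{depth} of an edge as the least $j$ such that the edge meets $L_j$.
Each edge of $M$ has depth $i-1$, $i$, or $i+1$.
At most one has depth 0, and those of any depth $j\ge1$ form a comb together with $L_0\cup\dots\cup L_{j-1}$.
Thus $|M|\le 3b$.
\end{proof}

\begin{lemma}\label{lem:comb}
Let $k\ge1$ and let $G$ be a connected graph with a comb of size $3k$.
\begin{enumerate}[(1)]
\item If $G$ has no leaf, then it contains the $k$-windmill as an induced minor.
\item If $G$ has a cycle, then it contains the $k$-tipi as an induced minor.
\end{enumerate}
\end{lemma}
\begin{proof}
Among all combs of size $3k$, choose $(Z,M)$ with $|Z|$ maximum.
Write each $e\in M$ as $u_ev_e$, where $u_e$ has a neighbor in $Z$.

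\begin{claim}
If $v_e$ is not a leaf, then there are a neighbor $w\notin V(M)$ of $v_e$ and an edge $f(e)\in M\setminus\{e\}$ such that $Z_e\coloneqq Z\cup f(e)\cup\{w\}$ is connected.
\end{claim}
\begin{proof}[Proof of Claim]
Take a neighbor $w\ne u_e$ of $v_e$. Since $M$ is induced, $w\notin V(M)$.
The set $Z\cup f$ is connected for every $f\in M$, so we are done if $w\in Z$ or if $w$ has a neighbor in some $f\in M\setminus\{e\}$.
Otherwise
\[
\bigl(Z\cup\{u_e\},\ (M\setminus\{e\})\cup\{v_ew\}\bigr)
\]
is a comb of size $3k$, contrary to the maximality of $|Z|$.
\end{proof}

Note that $Z_e\cap V(M)=f(e)$, and that both endpoints of $e$ have neighbors in $Z_e$.

\smallskip\noindent(1)
Here $f(e)$ is defined for every $e\in M$.
Form a graph on the vertex set $M$ by joining each $e$ to $f(e)$.
None of its subgraphs has more edges than vertices, so it is 2-degenerate and hence 3-colorable.
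Let $M'$ be an independent set of size $k$ in it.
The set $\bigcup_{e\in M'}Z_e$ is connected, avoids $V(M')$, and contains a neighbor of every vertex of $V(M')$.
Contracted to one vertex, it forms the $k$-windmill with $V(M')$.

\smallskip\noindent(2)
If some $v_e$ is not a leaf, contract $Z_e$ to one vertex.
Together with $e$ and the $3k-2\ge k$ vertices $u_g$ for $g\in M\setminus\{e,f(e)\}$, it induces a tipi, as required.

Otherwise $G$ has at least $3k$ leaves.
Deleting all leaves of $G$ gives a connected graph with a cycle.
Cut this cycle into three disjoint paths, and grow them, one adjacent vertex at a time, into a partition of that graph into three connected sets.
These sets are pairwise adjacent, and one of them is adjacent to $k$ leaves of $G$.
Contracting each of the three sets and keeping only these $k$ leaves gives the $k$-tipi.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
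We may assume that $G$ is connected. We may also assume that it has a cycle, since trees satisfy $\tmu\le\tw+1\le2$.
By Lemma~\ref{lem:comb}, every comb in $G$ has size at most $3k-1$.
Now Lemma~\ref{lem:bfs} gives $\tmu(G)\le 9k-3$.
\end{proof}

\section{Dichotomies for one excluded graph}\label{sec:dichos}

From now on, $n$ is sufficiently large in terms of $H$; in particular, $n\ge|V(H)|$.

\subsection{... as a subgraph, a topological minor, or a minor}

\begin{proof}[Proof of Theorem~\ref{thm:five}\,(1)--(3)]
Minors of $S_n$ are planar, and its topological minors are also subcubic.
A connected subgraph of $S_n$ on at most $n$ vertices has no cycle and at most one vertex of degree 3.
So the three conditions are necessary.

Sufficiency in (3) follows from Theorem~\ref{thm:grid}.
It implies sufficiency in (2), as a subcubic minor is a topological minor~\cite[Section 1.7]{Diestel}.
This in turn implies sufficiency in (1), where every subdivision of $H$ contains $H$ as a subgraph.
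\end{proof}

\subsection{... as an induced subgraph or an induced topological minor}

\begin{proof}[Proof of Theorem~\ref{thm:five}\,(4)]
Graphs with no induced $P_3$ are disjoint unions of cliques and have $\tmu\le1$. Matchings are covered by Observation~\ref{obs:matching}.
Conversely, let $H$ be an induced subgraph of $S_n$, $T_n$, and $M_n$.
By the first two containments, $H$ is a claw-free forest.
If its copy in $M_n$ lies in one side, then $H$ is a matching.
Otherwise $H$ has a spanning complete bipartite subgraph with nonempty sides, so it is $K_2$ or $P_3$.
\end{proof}

For the $1$-tipi we use a known description, see Chudnovsky, Penev, Scott, and Trotignon~\cite[2.1]{CPST}. We include the argument for completeness.

\begin{lemma}\label{lem:paw}
A connected graph $G$ with no induced subdivision of the $1$-tipi is a tree, a cycle, or a complete multipartite graph. In particular, $\tmu(G)\le3$.
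\end{lemma}
\begin{proof}
By assumption, no vertex outside an induced cycle has exactly one neighbor on it.
Suppose that $G$ is not a tree, and let $C$ be a shortest cycle.
If $C$ has length at least 5, then a vertex outside $C$ with two neighbors on $C$ would give a shorter cycle, so $G=C$.

Otherwise extend $C$ to a maximal induced complete multipartite subgraph $K$, and suppose that a vertex $v$ outside $K$ has a neighbor in $K$.
Assume that some part contains a neighbor $a$ and a non-neighbor $a'$ of $v$.
If $v$ has a neighbor $b$ in another part, then $a'$ has exactly one neighbor on the triangle $vab$.
If not, then $v$ has exactly one neighbor on a triangle of $K$ through $a$ or, when $K$ is bipartite, on a 4-cycle through $a$ and $a'$.
Hence $v$ is complete or anticomplete to each part.
It is anticomplete to at most one part, as otherwise it has exactly one neighbor on a triangle.
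So $v$ can be added to $K$, a contradiction. Thus $G=K$.

Finally, trees and cycles have treewidth at most 2, and complete multipartite graphs have no induced $2K_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}\,(5)]
Sufficiency follows from Theorem~\ref{thm:dms}, Lemma~\ref{lem:paw}, and Observation~\ref{obs:matching}.
Conversely, let $H$ be an induced topological minor of $T_n$, $B_n^3$, and $M_n$.
The first containment makes $H$ planar, subcubic, and claw-free.
Every subdivision of $K_4$ other than $K_4$ itself contracts to $K_4'$, and $B_n^3$ has no $K_4$ subgraph.
So $H$ is neither $K_4$ nor $K_4'$, by Lemma~\ref{lem:biclique}\,(3).

Now apply Lemma~\ref{lem:shape}.
In outcome (a), the subcubic graph $H$ has at most four vertices. As $H\ne K_4$, it is an induced subgraph of $C_4$ or $K_4^-$.
In outcome (b), if $R$ has no vertices, then $H$ is a matching.
Otherwise $F=K_2+K_1$, because $H$ is subcubic and claw-free.
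Then $H$ is the $1$-tipi, $K_4'$, or $\Kh$. The second was excluded, and the third is not subcubic.
\end{proof}

Only the 2-connected graphs $S_n$, $T_n$, $M_n$, and $B_n^3$ were used above, which proves the last sentence of Theorem~\ref{thm:five}.

\subsection{... as an induced minor}

\begin{lemma}\label{lem:necessary}
If $\tmu$ is bounded on $H$-induced-minor-free graphs of minimum degree at least 2, then $H$ is basic or an induced subgraph of a windmill.
\end{lemma}
\begin{proof}
The graph $H$ is an induced minor of $S_n$, $M_n$, and $B_n^2$. In particular, it is planar.
If it is not basic, then $H=F\vee R$ as in Lemma~\ref{lem:shape}\,(b), with an induced $K_2+K_1$ in $F$.
By Lemma~\ref{lem:biclique}\,(2), $H$ contains neither $K_4'$ nor $\Kh$, so $R$ has at most one vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indminor}]
Sufficiency follows from Theorems~\ref{thm:dms} and~\ref{thm:linear} and Observation~\ref{obs:matching}.
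Conversely, suppose that excluding $H$ bounds $\tmu$ and that $H$ is not basic.
By Lemma~\ref{lem:necessary}, $H$ is an induced subgraph of a windmill.
It is also an induced minor of $B_n^1$, so it contains no $2$-windmill by Lemma~\ref{lem:biclique}\,(1).
If $H$ avoids the center of the windmill, it is a matching.
Otherwise it contains the center and at most one triangle, so it is an induced subgraph of a tipi.
\end{proof}

\section{Restricting the degree or the connectivity}\label{sec:restricted}

\subsection{Graphs of minimum degree at least 2}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
Sufficiency follows from Theorems~\ref{thm:dms} and~\ref{thm:linear}, and necessity is Lemma~\ref{lem:necessary}.
\end{proof}

\subsection{2-connected graphs}

As in~\cite{MRS}, the additional bounded case is read off from a structure theorem.
A \emph{wheel} here consists of an induced cycle and one further vertex with neighbors on it, and the \emph{prism} is the complement of $C_6$.

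\begin{theorem}[{Błasiok, Kamiński, Raymond, and Trunck~\cite[Theorem 2]{BKRT}}]\label{thm:bkrt}
Every 2-connected $\Kh$-induced-minor-free graph satisfies one of the following.
\begin{enumerate}[(i)]
\item It has no $K_4$ minor.
\item It is a subdivision of $K_4$, $K_{3,3}$, or the prism.
\item Its vertex set splits into two parts, inducing a wheel on at most five vertices and a complete multipartite graph.
\item Its vertex set splits into an induced cycle $C$ and an independent set $I$ whose vertices all have the same neighbors on $C$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:khat}
Every 2-connected $\Kh$-induced-minor-free graph has $\tmu\le4$.
\end{lemma}
\begin{proof}
In cases (i) and (ii), the treewidth is at most 3.
In case (iii), the wheel has no four independent vertices, so an induced matching has at most three edges meeting the wheel and at most one other edge.
In case (iv), add $I$ to all bags of a tree decomposition of $C$ with bags of size 3.
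This suffices, since at most one edge of an induced matching meets $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoconn}]
The bounded cases follow from Theorem~\ref{thm:mindeg} and Lemma~\ref{lem:khat}.
Suppose that $\tmu$ is bounded on 2-connected $H$-induced-minor-free graphs, where $H$ is neither basic nor an induced minor of a windmill.
Then $H$ is an induced minor of $S_n$, $M_n$, and $B_n^3$.
By Lemma~\ref{lem:shape}, $H=F\vee R$, where the matching $F$ contains an induced $K_2+K_1$ and $R$ has exactly two vertices.
By Lemma~\ref{lem:biclique}\,(3), $H$ contains no $K_4'$, so $R=K_2$. It also contains no $2K_2\vee K_2$, so $F$ has only one edge.
Hence $H=\Kh^{(q)}$ for some $q\ge1$.
\end{proof}

\section{Conclusion}\label{sec:outro}

The dependence on $k$ in Theorem~\ref{thm:linear} is optimal up to a constant factor.
For $k\ge8$, the graph $M_{\lfloor k/4\rfloor}$ is 2-connected and has too few vertices to contain the $k$-tipi or the $k$-windmill.
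Yet its induced matching treewidth is at least $\lfloor k/4\rfloor$, by the proof of Lemma~\ref{lem:unbounded}.
We do not know the best constant in either case.

Mitsou, Rzążewski, and Stamoulis~\cite{MRS} conjecture that the exceptional graphs $\Kh^{(q)}$ in Theorem~\ref{thm:twoconn} also give bounded classes.
We leave this open.
Bounding the size of combs cannot settle it: subdividing every edge of $K_{2,m}$ once gives a 2-connected graph with no $K_4$ minor and with a comb of size $m$.

\begin{thebibliography}{99}

\bibitem{BKRT}
J.~Błasiok, M.~Kamiński, J.-F.~Raymond, and T.~Trunck.
Induced minors and well-quasi-ordering.
\emph{J. Combin. Theory Ser. B}, 134:110--142, 2019. arXiv:1510.07135.

\bibitem{BFK}
H.~L.~Bodlaender, F.~V.~Fomin, and T.~Korhonen.
Finding sparse induced subgraphs on graphs of bounded induced matching treewidth.
In \emph{Proc. SODA}, 2026.

\bibitem{BM}
H.~L.~Bodlaender and R.~H.~Möhring.
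The pathwidth and treewidth of cographs.
\emph{SIAM J. Discrete Math.}, 6(2):181--188, 1993.

\bibitem{BDGTW}
É.~Bonnet, J.~Duron, C.~Geniet, S.~Thomassé, and A.~Wesolek.
Maximum Independent Set when excluding an induced minor: $K_1+tK_2$ and $tC_3\uplus C_4$.
In \emph{Proc. ESA}, LIPIcs 274, 23:1--23:15, 2023. arXiv:2302.08182.

\bibitem{CPST}
M.~Chudnovsky, I.~Penev, A.~Scott, and N.~Trotignon.
Excluding induced subdivisions of the bull and related graphs.
\emph{J. Graph Theory}, 71(1):49--68, 2012. arXiv:1309.1312.

\bibitem{DMS1}
C.~Dallard, M.~Milanič, and K.~Štorgel.
Treewidth versus clique number. I. Graph classes with a forbidden structure.
\emph{SIAM J. Discrete Math.}, 35(4):2618--2646, 2021. arXiv:2006.06067.

\bibitem{DMS2}
C.~Dallard, M.~Milanič, and K.~Štorgel.
Treewidth versus clique number. II. Tree-independence number.
\emph{J. Combin. Theory Ser. B}, 164:404--442, 2024. arXiv:2111.04543.

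\bibitem{DMS3}
C.~Dallard, M.~Milanič, and K.~Štorgel.
Treewidth versus clique number. III. Tree-independence number of graphs with a forbidden structure.
\emph{J. Combin. Theory Ser. B}, 167:338--391, 2024. arXiv:2206.15092.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{MRS}
V.~Mitsou, P.~Rzążewski, and G.~Stamoulis.
Induced matching treewidth in classes with a forbidden structure.
arXiv:2611.24432, 2026.

\bibitem{RS}
N.~Robertson and P.~D.~Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\bibitem{Yolov}
N.~Yolov.
Minor-matching hypertree width.
In \emph{Proc. SODA}, 219--233, 2018.

\end{thebibliography}

\end{document}
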